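\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assumption}{Moment \& Convergence Assumption}
\numberwithin{equation}{section}

\title[Branching random walks on spatial random graphs]{A short proof of the hydrodynamic limit for branching random walks on spatial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Particles jump between the points of a Poisson process in $\R^n$, at rates decaying exponentially with the distance, and they reproduce and die at constant rates. Bansaye and Salvi proved that, under diffusive scaling and in almost every environment, their density converges to the solution of a linear reaction--diffusion equation. We give a short proof of this theorem, which includes the construction of the process and the homogenization step. Its main ingredient is a family of compactly supported test functions that converge uniformly, while their images under the generator converge in $L^1$. With these functions, a first moment bound replaces the Kipnis--Varadhan estimate and the tightness argument. The initial occupation numbers only need to have bounded means.
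\end{abstract}

\maketitle

\section{Introduction and main results}

Take the points of a Poisson process in $\R^n$ as sites, and let particles hop independently from $x$ to $y$ at rate $\e^{-|x-y|}$. Each particle also duplicates at rate $b$ and disappears at rate $d$. Bansaye and Salvi \cite{BS} introduced this system to describe the early phase of an epidemic on a spatial network, $b$ and $d$ being the rates of infection and recovery. They determined its hydrodynamic limit when the motion is accelerated diffusively. The purpose of this paper is to prove their theorem by a short and self-contained argument.

There are two difficulties. First, the sites are irregular, so a smooth test function must be corrected before the generator is applied to it. Second, the occupation numbers are unbounded and the dynamics is not reversible, so it is hard to show that the correction has a small effect uniformly in time. We show that the correction can be chosen compactly supported and small in the \emph{uniform} norm. This removes the second difficulty.

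\subsection{Model and main results}

Let $n\geq1$, let $\Omega$ be the space of locally finite subsets of $\R^n$, and let $\P$ be the law of a Poisson process of intensity $\gamma>0$. We write $V=\omega$ for the set of sites and $\theta_x\omega=\omega-x$ for the shifts. Put $r(x,y)=\e^{-|x-y|}$ for $x\neq y$ and $r(x,x)=0$. Fix $b,d\geq0$ and $T>0$, and set $\beta=b-d$.

For $N\geq1$, each particle jumps from $x$ to $y$ at rate $N^2r(x,y)$, gives birth on its own site at rate $b$, and dies at rate $d$. The number of particles on $x$ at time $t$ is $\eta^N_t(x)$. Given $\omega$, probabilities and expectations for the particles are denoted by $P^\omega$ and $E^\omega$. For $f,g:V\to\R$ we set
\[
L^Nf(x)=N^2\sum_{y\in V}r(x,y)\big(f(y)-f(x)\big),\qquad (f,g)_N=N^{-n}\sum_{x\in V}f(x)g(x).
\]

\begin{thm}\label{thm:exist}
For $\P$-a.a.\ $\omega$, every $N\geq1$ and every random initial configuration with $\sup_xE^\omega[\eta_0^N(x)]<\infty$, the system is a well-defined Markov process with paths in $\mathcal D([0,T],\N_0^V)$. For every finitely supported $f:V\to\R$,
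\begin{equation}\label{eq:mart}
M^N_t(f)=(\eta^N_t,f)_N-(\eta^N_0,f)_N-\int_0^t(\eta^N_s,L^Nf+\beta f)_N\dd s
\end{equation}
is a square integrable martingale.
\end{thm}

Let $\mathcal M$ be the space of non-negative Radon measures on $\R^n$ with the vague topology, and write $\langle\pi,G\rangle=\int G\dd\pi$. The empirical measure is
\[
\pi^N_t=N^{-n}\sum_{x\in V}\eta^N_t(x)\,\delta_{x/N}\in\mathcal M .
\]

\begin{assumption}
The initial configurations $(\eta_0^N)_{N\geq1}$ satisfy:
\begin{itemize}
\item[(i)] $m:=\sup_{N,x}E^\omega[\eta^N_0(x)]<\infty$;
\item[(ii)] for some bounded Borel function $\rho_0\geq0$ and every $G\in\mathcal C_c^\infty(\R^n)$, we have $\langle\pi^N_0,G\rangle\to\int\rho_0G\dd z$ in $P^\omega$-probability.
\end{itemize}
\end{assumption}

Let $\P_0$ be the Palm measure, that is, the law of $V\cup\{0\}$, and let $\E_0$ be its expectation. Define
\begin{equation}\label{eq:sigma}
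\sigma^2=\frac12\inf_\psi\,\E_0\Big[\sum_{y\in V}r(0,y)\big(y_1+\psi(\theta_y\omega)-\psi(\omega)\big)^2\Big],
\end{equation}
where $\psi$ ranges over the bounded Borel functions on $\Omega$. Put $A=\sigma^2\Delta+\beta$. By a weak solution of
\begin{equation}\label{eq:pde}
\partial_t\rho=\sigma^2\Delta\rho+(b-d)\rho,\qquad\rho(0,\cdot)=\rho_0,
\end{equation}
we mean a bounded measurable function $\rho_t(z)=\rho(t,z)$ such that $\int\rho_tG=\int\rho_0G+\int_0^t\int\rho_sAG\dd s$ for all $t\leq T$ and $G\in\mathcal C^\infty_c(\R^n)$.

\begin{thm}\label{thm:main}
For $\P$-a.a.\ $\omega$ the following holds. Under the Moment \& Convergence Assumption, equation \eqref{eq:pde} has a unique weak solution $\rho$, and for every $G\in\mathcal C_c^\infty(\R^n)$
\begin{equation}\label{eq:main}
\sup_{t\leq T}\Big|\langle\pi^N_t,G\rangle-\int\rho_tG\dd z\Big|\xrightarrow[N\to\infty]{}0\qquad\text{in $P^\omega$-probability.}
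\end{equation}
Consequently $(\pi^N_t)_{t\leq T}$ converges in law to $(\rho_t(z)\dd z)_{t\leq T}$ in $\mathcal D([0,T],\mathcal M)$.
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{BS}. There it is assumed that $n\geq2$, and that $\eta^N_0$ is dominated by a constant plus a field of i.i.d.\ Poisson variables, which implies (i). We refer throughout to the arXiv version of \cite{BS}. Its statement displays $\sigma\Delta$ in the equation, but its proof gives $\sigma^2\Delta$, as in \eqref{eq:pde}.

\subsection{Earlier work, techniques and structure of the paper}

The proof in \cite{BS} uses the corrected empirical measure of Jara and Landim \cite{JL} and Gon\c calves and Jara \cite{GJ}. A test function $G$ is replaced by the solution of a resolvent equation for $L^N$. This solution has unbounded support. It converges to $G$ in $L^1$ and $L^2$ by Faggionato's homogenization theorem \cite{F1}, which is proved by two-scale convergence. To return to $G$ uniformly in time, Bansaye and Salvi extend the Kipnis--Varadhan inequality \cite{KV} to the branching system, by a decomposition along the genealogy. They conclude with tightness and an identification of the limit points.

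A second route, developed for exclusion processes, goes through duality and the convergence of the one-particle semigroup \cite{Na,RSS,F2,CFS}. It rests on a homogenization theorem or an invariance principle, and convergence in path space requires a separate tightness argument.

We keep the idea of correcting the test function, but we build a different correction. None of the results just mentioned is used. Besides textbook probability and functional analysis, we need only Campbell's formula and Wiener's ergodic theorem, both recalled in Section~\ref{sec:corr}.

\begin{description}
\item[Section \ref{sec:exist}] We construct the process as a superposition of independent families. The symmetry of the walk gives the first moment bound, which is our only estimate on the occupation numbers.

\item[Section \ref{sec:hom}] We construct the test functions. The correctors are the classical ones of Kozlov \cite{Ko} and Papanicolaou and Varadhan \cite{PV}. We use them as in the methods of perturbed and oscillating test functions \cite{Ku,Ev,MT}. Bounded approximate correctors leave an error which is the divergence of a small field. The additional step is Lemma~\ref{lem:absorb}, which makes such an error small in $L^1$ by a uniformly small change of the test function. It combines the Hahn--Banach theorem with the computation behind Caccioppoli's inequality. It is close in spirit to the decomposition of diffuse measures by Brezis, Marcus and Ponce \cite{BMP}.

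\item[Section \ref{sec:proof}] We show that $\pi^N$ satisfies the weak form of \eqref{eq:pde} up to a small remainder. Duhamel's formula then gives both convergence and uniqueness.

\item[Section \ref{sec:ext}] We observe that the same proof covers the percolated graphs considered in \cite{BS}.
\end{description}

\subsection{Notation}

The closed ball of radius $K$ centered at the origin is $B_K$, and all balls below are of this form. For $G:\R^n\to\R$ and $x\in V$ we put $G^N(x)=G(x/N)$, so that $\langle\pi^N_t,G\rangle=(\eta^N_t,G^N)_N$. For $f:V\to\R$ we write $\|f\|_1=N^{-n}\sum_x|f(x)|$ and $\|f\|_\infty=\sup_x|f(x)|$. For $F:V\times V\to\R$ we set
\begin{gather*}
\nabla_Nf(x,y)=N\big(f(y)-f(x)\big),\qquad \dv_NF(x)=N\sum_{y\in V}r(x,y)F(x,y),\\
\nu_N(F)=\frac1{2N^n}\sum_{x,y\in V}r(x,y)F(x,y).
\end{gather*}
Thus $L^N=\dv_N\nabla_N$. If $F$ is antisymmetric, $\nu_N(|F|)<\infty$ and $u$ is bounded, then exchanging $x$ and $y$ gives
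\begin{equation}\label{eq:parts}
(u,\dv_NF)_N=-\nu_N(F\,\nabla_Nu).
\end{equation}
For matrices, $P:Q=\sum_{i,j}P_{ij}Q_{ij}$ and $|P|^2=P:P$.

\section{Existence of the process and moment bounds}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We start with a single walk. By the Borel--Cantelli lemma, $\P$-a.s.\ there is $C$ such that every cube $j+[0,1)^n$, $j\in\mathbb Z^n$, contains at most $C(1+|j|)$ sites. Summing over the cubes gives
\[
\sum_{y\in V}r(x,y)(1+|y-x|)\leq C'(1+|x|),\qquad x\in V.
\]
Hence $r(x):=\sum_yr(x,y)$ is finite, and $h(x)=1+|x|$ satisfies $L^Nh\leq C'N^2h$. By Dynkin's formula, the walk with generator $L^N$ started at $x$ leaves the finite set $V\cap B_K$ before time $T$ with probability at most $\e^{C'N^2T}h(x)/K$. So it does not explode. Its transition kernel $p_t(x,y)$ is symmetric because $r$ is.

Given $\eta_0^N$, let the initial particles found independent families. The genealogy of a family is a linear birth and death process with rates $b$ and $d$. Given the genealogy, its members perform independent walks, each starting from its place of birth. Each family undergoes finitely many events in $[0,T]$. Let $\eta^N_t(y)$ count the members of all families that are on $y$ at time $t$. Conditioning on the genealogy, we see that a family founded at $x$ contributes $\e^{\beta t}p_t(x,y)$ to this number on average. If $E^\omega[\eta_0^N(x)]\leq m$ for all $x$, the symmetry of $p_t$ therefore gives
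\begin{equation}\label{eq:first}
E^\omega[\eta^N_t(y)]\leq m\,\e^{\beta t}\sum_{x\in V}p_t(y,x)\leq\kappa:=m\,\e^{bT},\qquad t\leq T,\ y\in V.
\end{equation}

Consider the processes that count the jumps from $x$ to $y$, the births at $x$ and the deaths at $x$. Summing over the families shows that their intensities are $N^2r(x,y)\eta^N_s(x)$, $b\eta^N_s(x)$ and $d\eta^N_s(x)$. No two of them jump at the same time. By \eqref{eq:first}, the mean number of events that change $\eta^N(x)$ before time $T$ is at most $\kappa T(2N^2r(x)+b+d)$. So each coordinate of $\eta^N$ is a c\`adl\`ag step function. The process is Markov because, given the past, the particles alive at time $t$ found independent families.

Finally, $M^N(f)$ is the sum of the compensated counting processes, with weights $N^{-n}(f(y)-f(x))$, $N^{-n}f(x)$ and $-N^{-n}f(x)$ respectively. These are orthogonal square integrable martingales. By \eqref{eq:first} their sum converges in $L^2$, and
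\[
E^\omega\big[M^N_T(f)^2\big]\leq\kappa TN^{-n}\Big(2\nu_N\big((\nabla_Nf)^2\big)+(b+d)(f,f)_N\Big)<\infty.\qedhere
\]
\end{proof}

This is the process of \cite{BS}, which is obtained there as an increasing limit of systems with finitely many initial particles. By \eqref{eq:parts} we have $\nu_N((\nabla_Nf)^2)=-(f,L^Nf)_N$. The last display and Doob's inequality thus give
\begin{equation}\label{eq:doob}
E^\omega\Big[\sup_{t\leq T}M^N_t(f)^2\Big]\leq4\kappa TN^{-n}\|f\|_\infty\big(2\|L^Nf\|_1+(b+d)\|f\|_1\big).
\end{equation}

\section{Homogenization with uniformly close test functions}\label{sec:hom}

This section concerns only the environment. We prove the following result.

\begin{prop}\label{prop:test}
For $\P$-a.a.\ $\omega$ and every $G\in\mathcal C^\infty_c(\R^n)$, there are a ball $B$ containing the support of $G$ and functions $f_N:V\to\R$ vanishing outside $NB$ such that
\[
\|f_N-G^N\|_\infty\to0\qquad\text{and}\qquad\|L^Nf_N-\sigma^2(\Delta G)^N\|_1\to0 .
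\]
If $G\geq0$, then $f_N\geq0$.
\end{prop}

\subsection{Correctors}\label{sec:corr}

Campbell's formula \cite[Chapter 13]{DVJ} states that, for measurable $h\geq0$ and Borel $U\subset\R^n$,
\[
\E\Big[\sum_{x\in V\cap U}h(\theta_x\omega)\Big]=\gamma|U|\,\E_0[h].
\]
In particular, a property holds $\P_0$-a.s.\ if and only if, $\P$-a.s., it holds for all the environments $\theta_x\omega$ with $x\in V$.

Since $\P$ is ergodic, Wiener's theorem \cite{W} states that, for $\Phi\in L^1(\P)$, the average of $z\mapsto\Phi(\theta_z\omega)$ over $B_\ell$ tends $\P$-a.s.\ to $\E[\Phi]$. It follows that, for $h\in L^1(\P_0)$,
\begin{equation}\label{eq:erg}
\lim_{\ell\to\infty}\frac1{|B_\ell|}\sum_{x\in V\cap B_\ell}h(\theta_x\omega)=\gamma\,\E_0[h]\qquad\P\text{-a.s.}
\end{equation}
Indeed, take $h\geq0$ and $\Phi(\omega)=\sum_{x\in V\cap B_1}h(\theta_x\omega)$. Then $|B_1|$ times the sum in \eqref{eq:erg} lies between the integrals of $\Phi(\theta_z\omega)$ over $B_{\ell-1}$ and over $B_{\ell+1}$.

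For functions $F(\omega,y)$, where $0,y\in\omega$, and bounded Borel functions $\psi(\omega)$, define
\[
\dv_*F(\omega)=\sum_{y\in V}r(0,y)F(\omega,y),\qquad\nu(F)=\tfrac12\E_0[\dv_*F],\qquad\nabla_*\psi(\omega,y)=\psi(\theta_y\omega)-\psi(\omega).
\]
The measure $\nu$ is finite, and $\nu(|y|^k)=\frac\gamma2\int|y|^k\e^{-|y|}\dd y<\infty$ for all $k\geq0$.

Moreover, $\nu$ is invariant under the \emph{reversal} $(\omega,y)\mapsto(\theta_y\omega,-y)$. To see this, let $F\geq0$ and $U=[0,1)^n$, and write
\[
2\gamma\,\nu(F)=\E\Big[\sum_{x,y\in V}\mathbf 1_U(x)\,r(x,y)F(\theta_x\omega,y-x)\Big].
\]
Split the sum according to the cube $j+U$ that contains $y$, and translate each part by $-j$. By stationarity, this replaces $\mathbf 1_U(x)$ by $\mathbf 1_U(y)$. Exchanging the names of $x$ and $y$ gives the claim.

We call $F$ \emph{odd} if it changes sign under reversal. The coordinates of $y$ and the gradients $\nabla_*\psi$ are odd. For odd $F\in L^1(\nu)$, invariance under reversal gives
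\begin{equation}\label{eq:parts0}
\E_0[\psi\,\dv_*F]=-\nu(F\,\nabla_*\psi).
\end{equation}

\begin{lem}\label{lem:corr}
There is an odd function $\chi\in L^2(\nu;\R^n)$, with $\dv_*\chi=0$ $\P_0$-a.s., that has the following property. For every $\delta>0$ there are bounded Borel functions $\psi:\Omega\to\R^n$ and $\phi:\Omega\to\R^{n\times n}$ such that
\[
\nu\big(|y+\nabla_*\psi-\chi|^2\big)\leq\delta^2\qquad\text{and}\qquad\E_0\big[|a-\sigma^2I|\big]\leq\delta,
\]
where $a=\dv_*\big(\tfrac12\chi\otimes y+\nabla_*\phi\big)$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the closure of the space of gradients in $L^2(\nu)$, and let $\chi_i$ be the orthogonal projection of $y_i$ onto $\mathcal H^\perp$. Since $\chi_i-y_i\in\mathcal H$, a function $\psi$ as required exists, and $\chi$ has an odd version. Since $\chi_i\perp\mathcal H$, identity \eqref{eq:parts0} gives $\dv_*\chi=0$.

For $\xi\in\R^n$ we have $\nu((\xi\cdot\chi)^2)=\inf_\psi\nu((\xi\cdot y+\nabla_*\psi)^2)$, the infimum being over scalar $\psi$. By rotation invariance and \eqref{eq:sigma}, this equals $\sigma^2|\xi|^2$. Hence
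\begin{equation}\label{eq:matrix}
\E_0\big[\dv_*(\tfrac12\chi\otimes y)\big]=\nu(\chi\otimes y)=\nu(\chi\otimes\chi)=\sigma^2I.
\end{equation}
To find $\phi$, it is therefore enough to show that every function of mean zero in $L^1(\P_0)$ is a limit of functions $\dv_*\nabla_*\phi$ with $\phi$ scalar and bounded. By the Hahn--Banach theorem, we must check that a bounded function $h$ which annihilates all such functions is $\P_0$-a.s.\ constant. Taking $\phi=h$ in \eqref{eq:parts0}, we get $\nu((\nabla_*h)^2)=0$. So, $\P$-a.s., $h(\theta_x\omega)$ has the same value for all $x\in V$. By \eqref{eq:erg} this value is $\E_0[h]$. Thus $h=\E_0[h]$ holds $\P_0$-a.s.
\end{proof}

\subsection{Absorbing a small divergence}

The next lemma is deterministic. It uses only that $r$ is symmetric and that every $r(x)$ is finite.

\begin{lem}\label{lem:absorb}
Let $\zeta:V\to[0,1]$ have finite support. Let $F$ be antisymmetric, with $\nu_N(F^2)<\infty$, and suppose that $F(x,y)=0$ unless $\zeta(x)=1$ or $\zeta(y)=1$. Then for every $\delta>0$ there is $w:V\to\R$ such that $0\leq w\leq\delta\zeta^2$ and
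\[
\|\dv_NF+L^Nw\|_1\leq\frac2\delta\,\nu_N(F^2)+4\delta\,\nu_N\big((\nabla_N\zeta)^2\big).
\]
\end{lem}

\begin{proof}
The pairs that meet a given finite set have finite $\nu_N$-measure. So $\nu_N(|F|)<\infty$, and
\[
\mathcal K=\{\dv_NF+L^Nw:\ 0\leq w\leq\delta\zeta^2\}
\]
is a compact convex subset of $\ell^1(V)$. Let $\alpha$ be the minimum of $\|\cdot\|_1$ on $\mathcal K$. We may assume that $\alpha>0$. Separating $\mathcal K$ from the open ball of radius $\alpha$, we find $u:V\to[-1,1]$ such that $(u,g)_N\geq\alpha$ for every $g\in\mathcal K$. Put $v=(1+u)/2\in[0,1]$, and apply this inequality with $w=\delta\zeta^2v$. By \eqref{eq:parts},
\begin{equation}\label{eq:dual}
\alpha\leq-2\,\nu_N\Big(\nabla_Nv\,\big(F+\delta\nabla_N(\zeta^2v)\big)\Big).
\end{equation}
Fix a pair $(x,y)$ and let $q=\frac12(\zeta(x)^2+\zeta(y)^2)$. Then
\[
\nabla_N(\zeta^2v)=q\,\nabla_Nv+\frac{v(x)+v(y)}2\,\big(\zeta(x)+\zeta(y)\big)\nabla_N\zeta .
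\]
We have $\zeta(x)+\zeta(y)\leq2\sqrt q$. We also have $|F|\leq\sqrt{2q}\,|F|$, because $q\geq\frac12$ wherever $F\neq0$. With $s=\sqrt q\,|\nabla_Nv|$, it follows that
\[
-\nabla_Nv\,\big(F+\delta\nabla_N(\zeta^2v)\big)\leq s\big(\sqrt2\,|F|+2\delta|\nabla_N\zeta|\big)-\delta s^2\leq\frac{F^2}\delta+2\delta(\nabla_N\zeta)^2 .
\]
Inserting this in \eqref{eq:dual} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:test}}

For each $\delta\in\{1,\frac12,\frac13,\dots\}$ choose $\psi$ and $\phi$ as in Lemma~\ref{lem:corr}. Fix $\omega$ such that $\dv_*\chi(\theta_x\omega)=0$ for all $x\in V$, and such that \eqref{eq:erg} holds for the functions $1$, $|a-\sigma^2I|$ and $\dv_*h$, where $h$ is any of
\begin{equation}\label{eq:list}
|y+\nabla_*\psi-\chi|^2,\qquad(1+|y|)^4,\qquad(1+|\chi|)(1+|y|)^2 .
\end{equation}
The functions \eqref{eq:list} belong to $L^1(\nu)$. We have imposed countably many conditions, each of probability one, and none of them involves $G$.

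Let $G$ be supported in $B_{K-1}$, and put $B=B_{K+1}$. Fix $\delta$ and take $N\geq\|\psi\|_\infty$. Below, $C$ depends neither on $\delta$ nor on $N$. The constants in $O(\cdot)$ may depend on $\delta$, but not on $N$, $x$ or $y$. For $x,y\in V$ we abbreviate $z=y-x$ and
\[
\psi_x=\psi(\theta_x\omega),\quad\phi_x=\phi(\theta_x\omega),\quad\chi_{xy}=\chi(\theta_x\omega,z),\quad G'_x=\nabla G(x/N),\quad G''_x=\nabla^2G(x/N).
\]
Since $\chi$ is odd, $\chi_{yx}=-\chi_{xy}$. Let $\Gamma_N$ be the set of pairs $(x,y)$ with at least one point in $NB$. Each $h$ in \eqref{eq:list} is invariant under reversal, so \eqref{eq:erg} gives
\begin{equation}\label{eq:edges}
\limsup_{N\to\infty}\nu_N\big(\mathbf 1_{\Gamma_N}\,h(\theta_x\omega,z)\big)\leq\lim_{N\to\infty}N^{-n}\sum_{x\in V\cap NB}\dv_*h(\theta_x\omega)=2\gamma|B|\,\nu(h).
\end{equation}

Define
\[
g(x)=G\Big(\frac{x+\psi_x}N\Big),\qquad J(x,y)=\chi_{xy}\cdot\frac{G'_x+G'_y}2+\frac{\phi_y:G''_y-\phi_x:G''_x}N,\qquad F=\nabla_Ng-J .
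\]
The function $g$ vanishes outside $B_{NK}$. The fields $J$ and $F$ are antisymmetric, and they vanish unless $x$ or $y$ lies in $B_{NK}$. The remainders in the two expansions below also vanish outside $\Gamma_N$.

\smallskip
\emph{The field $F$ is small.} By the mean value theorem, $\nabla_Ng(x,y)=(z+\psi_y-\psi_x)\cdot\nabla G(\xi)$ for some $\xi$ within distance $(|z|+\|\psi\|_\infty)/N$ of both $x/N$ and $y/N$. Therefore
\[
F(x,y)=(z+\psi_y-\psi_x-\chi_{xy})\cdot\frac{G'_x+G'_y}2+O\big(N^{-1}(1+|z|)^2\big).
\]
By \eqref{eq:edges} and Lemma~\ref{lem:corr},
\begin{equation}\label{eq:F}
\limsup_{N\to\infty}\nu_N(F^2)\leq C\delta^2 .
\end{equation}

\emph{The field $J$ has the right divergence.} Expanding $G'_y$ and $G''_y$ around $x/N$, we get
\[
NJ(x,y)=N\chi_{xy}\cdot G'_x+\big(\tfrac12\chi_{xy}\otimes z+\phi_y-\phi_x\big):G''_x+O\big(N^{-1}(1+|\chi_{xy}|)(1+|z|)^2\big).
\]
Multiply by $r(x,y)$ and sum over $y$. The first term disappears because $\dv_*\chi=0$. The second becomes $a(\theta_x\omega):G''_x$. By \eqref{eq:edges}, the third gives a function of $x$ whose norm $\|\cdot\|_1$ is $O(1/N)$. Since $I:G''_x=\Delta G(x/N)$, Lemma~\ref{lem:corr} and \eqref{eq:erg} yield
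\begin{equation}\label{eq:J}
\limsup_{N\to\infty}\|\dv_NJ-\sigma^2(\Delta G)^N\|_1\leq C\delta .
\end{equation}

\emph{Conclusion.} Let $\zeta(x)=\min\{1,(K+1-|x|/N)^+\}$. This function equals $1$ on $B_{NK}$, vanishes outside $NB$, and satisfies $|\nabla_N\zeta|\leq|z|\mathbf 1_{\Gamma_N}$. By \eqref{eq:edges}, $\limsup_N\nu_N((\nabla_N\zeta)^2)\leq C$. Take $w$ from Lemma~\ref{lem:absorb} and set $f=g+w$. Then $f$ vanishes outside $NB$, it is non-negative if $G$ is, and
\[
L^Nf=\dv_NJ+(\dv_NF+L^Nw).
\]
From \eqref{eq:F}, \eqref{eq:J} and Lemma~\ref{lem:absorb} we obtain
\[
\limsup_{N\to\infty}\|L^Nf-\sigma^2(\Delta G)^N\|_1\leq C\delta,\qquad\limsup_{N\to\infty}\|f-G^N\|_\infty\leq\delta .
\]
The ball $B$ does not depend on $\delta$. Letting $\delta=\delta_N$ tend to $0$ slowly enough gives the functions $f_N$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\omega$ for which Theorem~\ref{thm:exist} and Proposition~\ref{prop:test} hold, and for which
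\begin{equation}\label{eq:count}
N^{-n}\#(V\cap NB)\to\gamma|B|\qquad\text{for every ball }B.
\end{equation}
For a path of measures $(\pi_t)_{t\leq T}$ and $G\in\mathcal C^\infty_c(\R^n)$, define the remainder
\[
\RR_t(G)=\langle\pi_t,G\rangle-\langle\pi_0,G\rangle-\int_0^t\langle\pi_s,AG\rangle\dd s .
\]
We write $\RR^N_t(G)$ when the path is $\pi^N$.

\subsection{The approximate equation}

\begin{lem}\label{lem:approx}
For every ball $B'$ and every $G\in\mathcal C_c^\infty(\R^n)$,
\[
\limsup_{N\to\infty}E^\omega\Big[\sup_{t\leq T}\pi^N_t(B')\Big]<\infty\qquad\text{and}\qquad\lim_{N\to\infty}E^\omega\Big[\sup_{t\leq T}|\RR^N_t(G)|\Big]=0 .
\]
\end{lem}

\begin{proof}
Let $f_N$ and $B$ be associated with $G$ by Proposition~\ref{prop:test}. By \eqref{eq:count}, the norms $\|f_N\|_\infty$, $\|f_N\|_1$ and $\|L^Nf_N\|_1$ stay bounded. Hence \eqref{eq:doob} gives $E^\omega[\sup_t|M^N_t(f_N)|]\to0$. By \eqref{eq:mart} and \eqref{eq:first},
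\[
E^\omega\Big[\sup_{t\leq T}|(\eta^N_t,f_N)_N|\Big]\leq\kappa(1+|\beta|T)\|f_N\|_1+\kappa T\|L^Nf_N\|_1+o(1),
\]
and the right-hand side stays bounded. Choose $G\geq0$ with $G=2$ on $B'$. Then $f_N\geq\mathbf 1_{NB'}$ for large $N$, and the first claim follows.

For general $G$, we compare $\RR^N_t(G)$ with \eqref{eq:mart} term by term and use \eqref{eq:first}:
\begin{multline*}
E^\omega\Big[\sup_{t\leq T}|\RR^N_t(G)-M^N_t(f_N)|\Big]\\
\leq(2+|\beta|T)\,\|f_N-G^N\|_\infty\,E^\omega\Big[\sup_{t\leq T}\pi^N_t(B)\Big]+\kappa T\,\|L^Nf_N-\sigma^2(\Delta G)^N\|_1 .
\end{multline*}
The right-hand side tends to $0$ by Proposition~\ref{prop:test} and the first claim.
\end{proof}

\subsection{Identification and convergence}

Let $Q_tG(z)=\e^{\beta t}E[G(z+\sqrt2\,\sigma W_t)]$, where $W$ is a standard Brownian motion. The operator $Q_t$ is symmetric, and $\partial_tQ_tG=AQ_tG=Q_tAG$ for $G\in\mathcal C_c^\infty(\R^n)$. Hence $\rho_t:=Q_t\rho_0$ is a weak solution of \eqref{eq:pde}, and $\int\rho_tG=\int\rho_0Q_tG$.

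Fix $G\in\mathcal C^\infty_c(\R^n)$ and a smooth function $\vartheta$ that equals $1$ on $B_1$ and $0$ outside $B_2$. For $k$ so large that $B_k$ contains the support of $G$, put
\[
H_s=\vartheta(\cdot/k)\,Q_sG,\qquad Z_s=AH_s-\partial_sH_s .
\]
Then $H_0=G$, the function $H_s$ is supported in $B_{2k}$, and $Z_s$ vanishes outside $B_{2k}\setminus B_k$. Since $Q_sG$ and its gradient have Gaussian tails, uniformly in $s\leq T$,
\[
\varepsilon_k:=\sup_{s\leq T}\Big(|B_{2k}|\,\|Z_s\|_\infty+\int|H_s-Q_sG|\dd z\Big)\xrightarrow[k\to\infty]{}0 .
\]
Every measurable path of measures whose total variation on $B_{2k}$ is bounded in time satisfies Duhamel's formula
\begin{equation}\label{eq:duhamel}
\langle\pi_t,G\rangle-\langle\pi_0,H_t\rangle=\RR_t(G)+\int_0^t\RR_{t-s}(\partial_sH_s)\dd s+\int_0^t\langle\pi_{t-s},Z_s\rangle\dd s .
\end{equation}
Indeed, by the definition of $\RR$ and Fubini's theorem,
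\[
\int_0^t\RR_{t-s}(\partial_sH_s)\dd s=\int_0^t\langle\pi_{t-s},\partial_sH_s\rangle\dd s-\langle\pi_0,H_t-G\rangle-\int_0^t\langle\pi_{t-s},AH_s-AG\rangle\dd s,
\]
and adding $\RR_t(G)$ gives \eqref{eq:duhamel}.

\smallskip
\emph{Uniqueness.} If $\pi_t=\tilde\rho_t(z)\dd z$ for a weak solution $\tilde\rho$, then $\RR\equiv0$. Letting $k\to\infty$ in \eqref{eq:duhamel} gives $\int\tilde\rho_tG=\int\rho_0Q_tG$. So $\tilde\rho_t=\rho_t$ a.e.

\smallskip
\emph{Convergence.} Apply \eqref{eq:duhamel} to $\pi^N$, with $k$ fixed. We have $\sup_t|\RR^N_t(\partial_sH_s)|\leq C_k\sup_t\pi^N_t(B_{2k})$ for all $s\leq T$. So, by Lemma~\ref{lem:approx} and dominated convergence in $s$, the first two terms on the right of \eqref{eq:duhamel} tend to $0$ in mean, uniformly in $t$. Bounding the third term by \eqref{eq:first} and \eqref{eq:count}, we obtain
\[
\limsup_{N\to\infty}E^\omega\Big[\sup_{t\leq T}\big|\langle\pi^N_t,G\rangle-\langle\pi^N_0,H_t\rangle\big|\Big]\leq\kappa T\gamma\,\varepsilon_k .
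\]
Next, $\sup_t|\langle\pi^N_0,H_t\rangle-\int\rho_0H_t|\to0$ in probability. For finitely many values of $t$ this is assumption (ii). It extends to all $t\leq T$ because $t\mapsto H_t$ is continuous in the uniform norm and $E^\omega[\pi^N_0(B_{2k})]$ is bounded. Finally,
\[
\sup_{t\leq T}\Big|\int\rho_0H_t-\int\rho_tG\Big|\leq\|\rho_0\|_\infty\,\varepsilon_k .
\]
Combining these three estimates and letting $k\to\infty$ proves \eqref{eq:main}.

The vague topology is induced by the metric $\sum_j2^{-j}\min\{1,|\langle\pi-\pi',G_j\rangle|\}$, for a suitable sequence $G_j\in\mathcal C_c^\infty(\R^n)$. By \eqref{eq:main}, the distance between $\pi^N_t$ and $\rho_t(z)\dd z$ tends to $0$ in probability, uniformly in $t\leq T$. This implies convergence in law in $\mathcal D([0,T],\mathcal M)$. \qed

\section{Extension to percolated graphs}\label{sec:ext}

Let $(\overline V,\overline E)$ be a subgraph of the complete graph on $V$, with jump rates $\bar r(x,y)=r(x,y)\mathbf 1_{\{\{x,y\}\in\overline E\}}$. Section~\ref{sec:exist} uses only the symmetry of the rates and an upper bound on them. So Theorem~\ref{thm:exist} holds on every such subgraph. For the hydrodynamic limit we recover the extension in \cite[Section 6]{BS}.

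\begin{thm}\label{thm:ext}
Let $V$ and $(\overline V,\overline E)$ be defined on a probability space with a measurable, measure-preserving and ergodic action $(\theta_x)_{x\in\R^n}$, where $\theta_x$ translates the subgraph by $-x$. Suppose that the subgraph is a.s.\ non-empty and connected. Let $\E_0$ be the Palm expectation of $\overline V$, and let $D$ be the symmetric matrix given by
\[
\xi\cdot D\xi=\frac12\inf_{\psi\text{ bounded}}\E_0\Big[\sum_{y\in\overline V}\bar r(0,y)\big(\xi\cdot y+\psi(\theta_y\omega)-\psi(\omega)\big)^2\Big].
\]
Then Theorem~\ref{thm:main} holds on $(\overline V,\overline E)$, with $\sigma^2\Delta$ replaced by $D:\nabla^2$.
\end{thm}

\begin{proof}
Replace $\gamma$ by the intensity of $\overline V$. Campbell's formula, \eqref{eq:erg} and the invariance of $\nu$ under reversal hold for every stationary ergodic point process of finite positive intensity. The moments of $\nu$ are finite by Campbell's formula, since $\overline V\subset V$ and $\bar r\leq r$. In Lemma~\ref{lem:corr}, connectedness is enough to deduce from $\nabla_*h=0$ that $h(\theta_x\omega)$ does not depend on $x$. Rotation invariance was used only for the last equality in \eqref{eq:matrix}, which now reads $\nu(\chi\otimes\chi)=D$. The rest of the proof is unchanged, with $D$ in place of $\sigma^2I$ and $\sqrt{2D}\,W$ in place of $\sqrt2\,\sigma W$.
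\end{proof}

The matrix $D$ may be degenerate. The covariance condition (A9) assumed in \cite{BS} is not needed here; Faggionato \cite{F3} had already removed it from the homogenization theorem of \cite{F1}. Our argument gives no rate of convergence. It also relies on the linearity of the birth and death rates, so it does not settle the nonlinear models proposed in \cite{BS}.

\begin{thebibliography}{99}

\bibitem{BS} V.~Bansaye and M.~Salvi, Branching processes and homogenization for epidemics on spatial random graphs, \emph{Electron. J. Probab.} 29 (2024), no.~121. arXiv:2301.04890.

\bibitem{BMP} H.~Brezis, M.~Marcus and A.~C.~Ponce, Nonlinear elliptic equations with measures revisited, in \emph{Mathematical Aspects of Nonlinear Dispersive Equations}, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007.

\bibitem{CFS} A.~Chiarini, S.~Floreani and F.~Sau, From quenched invariance principle to semigroup convergence with applications to exclusion processes. arXiv:2303.04127.

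\bibitem{DVJ} D.~J.~Daley and D.~Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol.~II, 2nd ed., Springer, 2008.

\bibitem{Ev} L.~C.~Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{F1} A.~Faggionato, Stochastic homogenization of random walks on point processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59 (2023). arXiv:2009.08258.

\bibitem{F2} A.~Faggionato, Hydrodynamic limit of simple exclusion processes in symmetric random environments via duality and homogenization, \emph{Probab. Theory Related Fields} 184 (2022). arXiv:2011.11361.

\bibitem{F3} A.~Faggionato, An ergodic theorem with weights and applications to random measures, homogenization and hydrodynamics. arXiv:2312.12348.

\bibitem{GJ} P.~Gon\c calves and M.~Jara, Scaling limits for gradient systems in random environment, \emph{J. Stat. Phys.} 131 (2008), 691--716.

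\bibitem{JL} M.~Jara and C.~Landim, Quenched non-equilibrium central limit theorem for a tagged particle in the exclusion process with bond disorder, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008), 341--361.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{Ko} S.~M.~Kozlov, The method of averaging and walks in inhomogeneous environments, \emph{Russian Math. Surveys} 40 (1985), 73--145.

\bibitem{Ku} T.~G.~Kurtz, A limit theorem for perturbed operator semigroups with applications to random evolutions, \emph{J. Funct. Anal.} 12 (1973), 55--67.

\bibitem{MT} F.~Murat and L.~Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.

\bibitem{Na} K.~Nagy, Symmetric random walk in random environment in one dimension, \emph{Period. Math. Hungar.} 45 (2002), 101--120.

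\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan, Boundary value problems with rapidly oscillating random coefficients, in \emph{Random Fields (Esztergom, 1979)}, North-Holland, 1981.

\bibitem{RSS} F.~Redig, E.~Saada and F.~Sau, Symmetric simple exclusion process in dynamic environment: hydrodynamics, \emph{Electron. J. Probab.} 25 (2020). arXiv:1811.01366.

\bibitem{W} N.~Wiener, The ergodic theorem, \emph{Duke Math. J.} 5 (1939), 1--18.

\end{thebibliography}

\end{document}
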